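\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\zo}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{Optimal shift-invariant spaces from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given finitely many functions in $L^2(\R^d)$, one looks for the
shift-invariant space with at most $n$ generators that fits them best in the
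least squares sense. Aldroubi, Cabrelli, Hardin and Molter proved that such a
space exists, computed the error, and constructed Parseval frame generators from
the eigenvectors of the Gramian of the data. We give a short, self-contained
proof of these results and of the accompanying uniqueness theorem. It uses
neither range functions nor the Eckart--Young Theorem. We apply the construction
of the generators twice, to the data and to an arbitrary competing space, and
compare the two resulting families by Bessel's inequality. One estimate then
gives both optimality and uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

A class of signals or images is often modeled by the integer translates of a few
functions. For a finite family $\Psi=\{\psi_1,\dots,\psi_n\}$ in $L^2(\R^d)$, the
model is the \emph{finitely generated shift-invariant space}
\[
\Sp(\Psi)=\overline{\operatorname{span}}\,
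\{\psi_l(\cdot-k):\ 1\le l\le n,\ k\in\Z^d\}.
\]
We allow generators to be zero, so the collection $\VV_n$ of these spaces
consists of all shift-invariant spaces with at most $n$ generators. Choosing the
model from observations leads to the following question.

\begin{problem}\label{P1}
For data $\F=\{f_1,\dots,f_m\}\subset L^2(\R^d)$, minimize
\[
e(W)=\sum_{j=1}^m\|f_j-P_Wf_j\|^2
\]
over $W\in\VV_n$, where $P_W$ denotes the orthogonal projection onto $W$.
\end{problem}

We call a minimizer an \emph{optimal space}, and we write $\E(\F,n)$ for the
infimum of $e$ on $\VV_n$.

Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM07} solved Problem~\ref{P1} with
three tools. The theory of range functions \cite{Hel64,BDR94a,Bow00} turns the
problem into a least squares problem in $\ell_2(\Z^d)$ at each frequency. The
Eckart--Young Theorem \cite{EY36}, which they extend to Hilbert spaces, solves
each of these. A measurable diagonalization lemma \cite[Lemma 2.3.5]{RS95} allows
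the solutions to be assembled into one space. The generalizations in
\cite{CMP16,BCHM20,BCHM20a} follow the same plan. Aldroubi and Tessera
\cite{AT11} gave another proof of existence, based on weak operator compactness
and direct integrals, which does not produce the generators or the error.

The proof below dispenses with the first two tools and proves the third in a
paragraph. It starts from the fact, remarked in \cite{ACHM07} as a consequence of
the main theorem, that the formula for the optimal generators yields Parseval
frame generators for \emph{any} finitely generated space. We verify this fact
first, and apply it both to the data and to the generators of a competitor
$W\in\VV_n$. The result is
\begin{equation}\label{idea}
e(W)=\int_{[0,1]^d}\sum_{i=1}^m\lambda_i(1-t_i),
\qquad 0\le t_i\le1,\qquad \sum_{i=1}^m t_i\le n,
\end{equation}
where the $\lambda_i$ are the eigenvalues of the Gramian of $\F$ and the functions
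$t_i$ depend on $W$. Both upper bounds are Bessel's inequality. It is then best to
put $t_i=1$ on the $n$ largest eigenvalues, and the space of \cite{ACHM07} achieves
the resulting value. Besides basic measure theory and Hilbert space geometry, we
assume only Plancherel's theorem, the uniqueness and Parseval theorems for Fourier
series, and the spectral theorem for Hermitian matrices.

The theorems and the formula for the generators belong to \cite{ACHM07}. Our
contribution is the route to them, whose separate ingredients are known.
Lemma~\ref{projection} is a case of the projection formula of de Boor, DeVore and
Ron \cite{BDR94,BDR94a}, and generators normalized as in Definition~\ref{qo}
appear in \cite{BDR94a,RS95,Bow00}. Estimating a sum of eigenvalues with weights
as in \eqref{idea} is the classical argument for Ky Fan's maximum principle
\cite{Fan49}, and the $t_i$ are instances of Dutkay's local trace function
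\cite{Dut04}. For a related problem with one generator, \cite{AKTW12} works with
competitors that are assumed to have a generator with orthogonal translates.
Lemma~\ref{eigen} is the power method with Hotelling's deflation. Other proofs of
that lemma can be found in \cite{Azo74,RS95,Han17}, and in \cite{HPY07}, where
measurability is also read off from an algorithm.

\section{Main Theorems}\label{mainths}

Throughout, $Q=[0,1]^d$ and \emph{periodic} means $\Z^d$-periodic. Relations
between functions of the frequency $\zo$ hold almost everywhere. Vectors in $\C^m$
are columns, and $y$ is a \emph{left eigenvector} of $G$ for $\lambda$ when
$y^tG=\lambda y^t$. We assume $1\le n\le m$, which can be arranged by appending
zero functions to $\F$. Positive weights $w_j$ in the sum defining $e$ are covered
by replacing $f_j$ with $\sqrt{w_j}\,f_j$.

The three theorems of this section are numbered as in \cite{ACHM07}.

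\begin{theorem}\label{existence}
For every $\F=\{f_1,\dots,f_m\}\subset L^2(\R^d)$ there is a space $V\in\VV_n$ with
$V\subset\Sp(\F)$ such that $e(V)\le e(W)$ for all $W\in\VV_n$.
\end{theorem}

To describe $V$, we use the Fourier transform
$\hat f(\zo)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\zo}\,dx$ and the
\emph{bracket product}
\[
[f,g](\zo)=\sum_{k\in\Z^d}\hat f(\zo+k)\,\overline{\hat g(\zo+k)},
\qquad f,g\in L^2(\R^d).
\]
The \emph{Gramian} of $\F$ is the matrix function
$G_\F=([f_i,f_j])_{i,j=1}^m$. It is measurable, periodic and positive
semidefinite. We denote its eigenvalues by
$\lambda_1(\zo)\ge\dots\ge\lambda_m(\zo)\ge0$ and set $\lambda_{m+1}=0$.

\begin{definition}
A countable family $\{u_\alpha\}$ in a Hilbert space $W$ is a \emph{Parseval
frame} for $W$ if $\sum_\alpha|\langle h,u_\alpha\rangle|^2=\|h\|^2$ for all
$h\in W$.
\end{definition}

\begin{theorem}\label{main}
Let $\F=\{f_1,\dots,f_m\}\subset L^2(\R^d)$.
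\begin{enumerate}
\item Each $\lambda_i$ is periodic, measurable and integrable on $Q$, and
\[
\E(\F,n)=\sum_{i=n+1}^m\int_Q\lambda_i(\zo)\,d\zo.
\]
\item There are periodic measurable vectors $y_i=(y_{i1},\dots,y_{im})^t$,
$1\le i\le m$, which are orthonormal left eigenvectors of $G_\F$ for
$\lambda_1,\dots,\lambda_m$. Let $\tilde\sigma_i=\lambda_i^{-1/2}$ where
$\lambda_i>0$, and $\tilde\sigma_i=0$ elsewhere. For any such choice of the $y_i$,
the formula
\begin{equation}\label{gen}
\hat\varphi_i=\tilde\sigma_i\sum_{j=1}^m y_{ij}\hat f_j,\qquad 1\le i\le m,
\end{equation}
defines functions $\varphi_i\in L^2(\R^d)$. The space
$V=\Sp(\varphi_1,\dots,\varphi_n)$ is optimal, and
$\{\varphi_i(\cdot-k):1\le i\le n,\ k\in\Z^d\}$ is a Parseval frame for $V$.
\end{enumerate}
\end{theorem}

There may be several optimal spaces. For instance, if $G_\F=I$ and $n=1$, then
each $\Sp(f_j)$ is optimal. A gap in the spectrum rules this out.

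\begin{theorem}\label{unique}
Suppose that $\lambda_n>\lambda_{n+1}$ almost everywhere. Then the space $V$ of
Theorem~\ref{main} is the only optimal space, $\rank G_\F\ge n$ almost everywhere,
and $\{\varphi_i(\cdot-k):1\le i\le n,\ k\in\Z^d\}$ is an orthonormal basis of $V$.
\end{theorem}

\begin{remarks}\
\begin{itemize}
\item[(i)] In \cite{ACHM07}, part (1) of Theorem~\ref{main} is printed with
$\lambda_i\in L^2(Q)$. This must be read as $L^1(Q)$, which is what the error
formula needs. Indeed, if $d=m=1$ and
$\hat f_1(\zo)=\zo^{-1/4}\mathbf 1_{(0,1)}(\zo)$, then $f_1\in L^2(\R)$, but
$\lambda_1(\zo)=\zo^{-1/2}$ on $(0,1)$. In general
$0\le\lambda_i\le\tr G_\F\le m\lambda_1$, so all the $\lambda_i$ belong to $L^2(Q)$
exactly when $\tr G_\F$ does.
\item[(ii)] Only $\varphi_1,\dots,\varphi_n$ enter the definition of $V$. The
remaining $\varphi_i$ are used in the proof.
\end{itemize}
\end{remarks}

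\section{Preliminaries on Finitely Generated Shift-Invariant Spaces}

For a measurable function $u$ on $\R^d$, Tonelli's theorem gives
\begin{equation}\label{period}
\int_{\R^d}|u|^2=\int_Q\sum_{k\in\Z^d}|u(\zo+k)|^2\,d\zo .
\end{equation}
Hence, for $f,g\in L^2(\R^d)$, the sequences $(\hat f(\zo+k))_k$ and
$(\hat g(\zo+k))_k$ lie in $\ell_2(\Z^d)$ for almost every $\zo$, and $[f,g](\zo)$
is their inner product. In particular $[f,g]\in L^1(Q)$, and a periodic factor of
$\hat f$ comes out of the bracket like a scalar. Periodizing Plancherel's identity,
we find the Fourier coefficients of the bracket:
\begin{equation}\label{coef}
\langle f,g(\cdot-k)\rangle=\int_Q[f,g](\zo)\,e^{2\pi i k\cdot\zo}\,d\zo,
\qquad k\in\Z^d.
\end{equation}
Since an integrable function is determined by its Fourier coefficients,
\begin{equation}\label{perp}
h\perp\Sp(\Psi)\quad\Longleftrightarrow\quad
[\psi,h]=0\ \text{ for all }\psi\in\Psi.
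\end{equation}

\begin{definition}\label{qo}
A family $\Psi=\{\psi_1,\dots,\psi_n\}\subset L^2(\R^d)$ is
\emph{quasi-orthonormal} if, for almost every $\zo$, its Gramian $G_\Psi(\zo)$ is
diagonal with entries in $\{0,1\}$.
\end{definition}

This says that the nonzero sequences among the $(\hat\psi_l(\zo+k))_k$ are
orthonormal. So for every $h\in L^2(\R^d)$ we have
$[h,\psi_l]\,[\psi_l,\psi_l]=[h,\psi_l]$, and Bessel's inequality in $\ell_2(\Z^d)$
reads
\begin{equation}\label{bessel}
\sum_{l}|[h,\psi_l]|^2\le[h,h].
\end{equation}

\begin{lemma}\label{projection}
Let $\Psi$ be quasi-orthonormal and $W=\Sp(\Psi)$. For all $h\in L^2(\R^d)$,
\[
\|P_Wh\|^2=\int_Q\sum_l|[h,\psi_l]|^2
=\sum_l\sum_{k\in\Z^d}|\langle h,\psi_l(\cdot-k)\rangle|^2 .
\]
In particular, the integer translates of $\Psi$ form a Parseval frame for $W$.
\end{lemma}

\begin{proof}
By \eqref{period} and \eqref{bessel}, the formula
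$\hat p=\sum_l[h,\psi_l]\,\hat\psi_l$ defines $p\in L^2(\R^d)$ with
$\|p\|^2=\int_Q\sum_l|[h,\psi_l]|^2\le\|h\|^2$. For every $g\in L^2(\R^d)$,
\[
[p,g]=\sum_l[h,\psi_l]\,[\psi_l,g].
\]
Taking $g=\psi_s$ gives $[p,\psi_s]=[h,\psi_s]$ for each $s$, so $h-p\perp W$ by
\eqref{perp}. Taking any $g\perp W$ gives $[p,g]=0$, so $p\in W^{\perp\perp}=W$.
Thus $p=P_Wh$, which proves the first equality. The second is Parseval's identity
for the Fourier coefficients \eqref{coef}.
\end{proof}

\section{Proofs}

We first show that \eqref{gen} turns any finite family into a quasi-orthonormal
one that generates the same space. Using this twice, we reduce $e(W)$ to the form
\eqref{idea}. The three theorems are then read off from that formula.

\subsection{Construction of the generators}

\begin{lemma}\label{eigen}
The eigenvalues $\lambda_1\ge\dots\ge\lambda_m$ of a positive semidefinite
$m\times m$ matrix $G$ are Borel functions of $G$, and corresponding orthonormal
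left eigenvectors $y_1,\dots,y_m$ can be chosen as Borel functions of $G$.
\end{lemma}

\begin{proof}
Let $A\ne0$ be positive semidefinite, with operator norm $\|A\|$. By the spectral
theorem, $\lim_{r\to\infty}(A/\|A\|)^r$ is the orthogonal projection onto the
eigenspace of the largest eigenvalue $\|A\|$. Its first nonzero column, normalized,
is a unit eigenvector $y(A)$ for $\|A\|$, and it is a Borel function of $A$. Define
\[
A_1=G^t+I,\qquad y_i=y(A_i),\qquad A_{i+1}=A_i-\|A_i\|\,y_iy_i^*
\qquad(1\le i\le m).
\]
By induction, $A_i$ vanishes on $y_1,\dots,y_{i-1}$ and agrees with $A_1$ on their
orthogonal complement, where its eigenvalues are $\lambda_i+1,\dots,\lambda_m+1$.
Indeed, if this holds for $i$, then $\|A_i\|=\lambda_i+1>0$, so $y_i$ lies in that
complement and $A_1y_i=(\lambda_i+1)y_i$, which gives the claim for $i+1$. Thus the
$y_i$ are orthonormal and $y_i^tG=\lambda_iy_i^t$. Both $y_i$ and
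$\lambda_i=\|A_i\|-1$ are compositions of Borel maps.
\end{proof}

Taking $G=G_\F(\zo)$, we obtain periodic measurable $\lambda_i$ and $y_i$ as in
Theorem~\ref{main}. The $\lambda_i$ are integrable on $Q$, because they are
nonnegative and
\begin{equation}\label{trace}
\int_Q\sum_{i=1}^m\lambda_i=\int_Q\tr G_\F=\sum_{j=1}^m\|f_j\|^2 .
\end{equation}

\begin{lemma}\label{normal}
For any $\F=\{f_1,\dots,f_m\}\subset L^2(\R^d)$, formula \eqref{gen} defines a
quasi-orthonormal family $\{\varphi_1,\dots,\varphi_m\}$ that generates $\Sp(\F)$,
and
\begin{equation}\label{energy}
\sum_{j=1}^m|[f_j,h]|^2=\sum_{i=1}^m\lambda_i\,|[\varphi_i,h]|^2
\qquad\text{for all }h\in L^2(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $Y=(y_{ij})$ is unitary, so $\hat g_i=\sum_jy_{ij}\hat f_j$ defines
functions $g_i\in L^2(\R^d)$. Their Gramian is
$YG_\F Y^*=\diag(\lambda_1,\dots,\lambda_m)$. Since
$\hat\varphi_i=\tilde\sigma_i\hat g_i$ and $\tilde\sigma_i^2\lambda_i\in\{0,1\}$, the
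$\varphi_i$ lie in $L^2(\R^d)$ by \eqref{period} and are quasi-orthonormal.

As $[g_i,g_i]=\lambda_i$, the function $\hat g_i$ vanishes where $\lambda_i$ does, so
$\hat g_i=\lambda_i^{1/2}\hat\varphi_i$. Hence the unitary matrix $Y$ maps the vector
$([f_j,h])_j$ to $(\lambda_i^{1/2}[\varphi_i,h])_i$, which proves \eqref{energy}.
Finally, $[\varphi_i,h]=0$ where $\lambda_i=0$. So \eqref{energy} and \eqref{perp}
show that $\Sp(\F)$ and $\Sp(\varphi_1,\dots,\varphi_m)$ have the same orthogonal
complement.
\end{proof}

\subsection{Reduction}\label{sec-reduction}

Let $\varphi_1,\dots,\varphi_m$ be the functions \eqref{gen} built from the data, and
let $W\in\VV_n$. By Lemma~\ref{normal}, applied this time to $n$ generators of $W$,
there is a quasi-orthonormal family $\{\psi_1,\dots,\psi_n\}$ that generates $W$. For
any such family, let
\[
t_i=\sum_{l=1}^n|[\varphi_i,\psi_l]|^2,\qquad 1\le i\le m,
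\]
be the row sums of the $m\times n$ matrix $(|[\varphi_i,\psi_l]|^2)$. Both families are
quasi-orthonormal, so by \eqref{bessel} every row sum and every column sum of this
matrix is at most $1$. Therefore
\begin{equation}\label{constraints}
0\le t_i\le1,\qquad\sum_{i=1}^mt_i\le n .
\end{equation}
By Lemma~\ref{projection}, and by \eqref{energy} with $h=\psi_l$,
\[
\sum_{j=1}^m\|P_Wf_j\|^2=\int_Q\sum_{l=1}^n\sum_{j=1}^m|[f_j,\psi_l]|^2
=\int_Q\sum_{i=1}^m\lambda_it_i .
\]
Subtracting this from \eqref{trace} gives
\begin{equation}\label{cost}
e(W)=\int_Q\sum_{i=1}^m\lambda_i(1-t_i).
\end{equation}

\subsection{Solution to Problem \ref{P1}}

\begin{proof}[Proof of Theorems \ref{existence} and \ref{main}]
Let $V=\Sp(\varphi_1,\dots,\varphi_n)\in\VV_n$. By Lemma~\ref{normal},
$V\subset\Sp(\F)$ and $\{\varphi_1,\dots,\varphi_n\}$ is quasi-orthonormal. By
Lemma~\ref{projection}, its integer translates form a Parseval frame for $V$.

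For $W=V$ we may take $\psi_l=\varphi_l$. Then $\lambda_it_i=\lambda_i$ for $i\le n$
and $t_i=0$ for $i>n$, so \eqref{cost} becomes
\[
e(V)=\int_Q\sum_{i>n}\lambda_i .
\]
Now let $W\in\VV_n$ be arbitrary, with $t_i$ as in Section~\ref{sec-reduction}, and put
$\delta=\sum_{i\le n}(1-t_i)$. By \eqref{constraints}, the terms of this sum are
nonnegative and $\sum_{i>n}t_i\le\delta$. Since the eigenvalues are nonnegative and
ordered,
\begin{equation}\label{key}
e(W)-e(V)=\int_Q\Big(\sum_{i\le n}\lambda_i(1-t_i)-\sum_{i>n}\lambda_it_i\Big)
\ge\int_Q(\lambda_n-\lambda_{n+1})\,\delta\ge0 .
\end{equation}
So $V$ is optimal and $\E(\F,n)=e(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The hypothesis gives $\lambda_n>0$. Hence $\rank G_\F\ge n$, and the Gramian
$\diag(\tilde\sigma_i^2\lambda_i)_{i\le n}$ of $\varphi_1,\dots,\varphi_n$ is the
identity. By \eqref{coef} the integer translates of these functions are orthonormal,
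so they form an orthonormal basis of $V$.

If $W$ is optimal, then \eqref{key} forces $\delta=0$. Lemma~\ref{projection}, used
once for $W$ and once for $V$, gives
\[
\sum_{i=1}^n\|P_W\varphi_i\|^2=\sum_{l=1}^n\|P_V\psi_l\|^2
=\int_Q\sum_{i,l=1}^n|[\varphi_i,\psi_l]|^2=\int_Q(n-\delta)=n .
\]
All the $\varphi_i$ and $\psi_l$ have norm at most $1$. It follows that
$\|P_W\varphi_i\|=\|\varphi_i\|$ and $\|P_V\psi_l\|=\|\psi_l\|$ for $i,l\le n$, that is,
$\varphi_i\in W$ and $\psi_l\in V$. Both spaces are closed and shift-invariant, so
$W=V$.
\end{proof}

\end{document}
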